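\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Xn}{X_\natural}
\newcommand{\rn}{r_\natural}
\newcommand{\lm}{\lambda_{\min}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PO}{\mathcal{P}_\Omega}
\newcommand{\alg}{\mathfrak{B}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\GD}{\texttt{GD}}
\newcommand{\SRI}{\texttt{SRI}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Gradient Descent with Small Random Initialization Is Nearly Optimal
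for Over-parameterized Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the completion of a $\mu$-incoherent positive semidefinite $n\times n$
matrix of unknown rank $\rn$ from noisy random entries. The method is gradient
descent on an over-parameterized factorization, started from a small Gaussian
matrix, with no regularizer, projection or sample splitting. We prove that
$\mu n\rn$ entries suffice, up to a factor polylogarithmic in the dimension and
the target accuracy, whatever the condition number $\kappa$. This is
information-theoretically optimal up to that factor. The best previous guarantee
for this method needs $\kappa^6\mu^4n\rn^9$ noiseless entries. We also show that
a stopping rule based only on the training loss attains the minimax error up to
logarithmic factors for every spectrum, and up to a constant when the smallest
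nonzero eigenvalue exceeds the noise level by a polylogarithmic factor. The proof
expands the whole trajectory as a noncommutative power series in the sampling
pattern, the noise and the initialization.
\end{abstract}

\section{Introduction}

Let $\Xn\in\R^{n\times n}$ be a positive semidefinite (PSD) matrix of unknown
rank $\rn$. We wish to recover it from the noisy entries
\begin{equation}\label{eq:model}
Y_{ij}=(\Xn)_{ij}+\xi_{ij},\qquad (i,j)\in\Omega,
\end{equation}
where each entry is revealed with probability $p$ and the noise is subgaussian
with variance proxy $\sigma^2$. We write $\mu$ for the incoherence of $\Xn$ and
$\kappa$ for its condition number.

\paragraph*{The factorization approach}
The simplest method chooses a width $r$ larger than the true rank and runs
gradient descent (\GD) with small random initialization (\SRI) on
\begin{equation}\label{eq:loss}
f(U)=\frac1{4p}\,\|\PO(UU^\top-Y)\|_F^2,\qquad U\in\R^{n\times r}.
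\end{equation}
Here $\PO$ sets the unobserved entries to zero. For large $r$, minimizers of
\eqref{eq:loss} need not resemble $\Xn$. That \GD\ finds the low-rank solution
anyway is a founding example of implicit regularization \cite{GWB}. For
measurements with the restricted isometry property (RIP), this was explained in
\cite{LMZ,SS}. Ding, Qin, Jiang, Zhou and Zhu \cite{DQJ} extended the explanation
to noisy RIP measurements and showed that validation selects an iterate with
nearly optimal error. They observed the same behavior numerically for matrix
completion, where RIP fails, and left its analysis open. Two issues stand in the
way.

\paragraph*{Over-parameterization: the issue of sample size}
Any method needs on the order of $\mu n\rn\log n$ entries \cite{CT}, and nuclear
norm minimization succeeds with $\mu n\rn\log^2n$ entries for every $\kappa$
\cite{Chen}. For \GD\ with small initialization, the best result we know is due to
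Ma and Fattahi \cite{MF}. It requires $\kappa^6\mu^4n\rn^9$ entries up to
logarithms, so it is vacuous once $\rn>n^{1/9}$ or $\kappa>n^{1/6}$. It has
therefore been unclear whether implicit regularization uses data as efficiently
as explicit regularization.

\paragraph*{Over-parameterization: the issue of noise and stopping}
The benchmark for the squared Frobenius error is $\sigma^2n\rn/p$. This is the
order of the oracle error \cite{CP} and of the minimax lower bounds
\cite{KLT,NW}, and we call it the minimax rate. An over-parameterized factor can
fit the noise, so \GD\ must be stopped in time. The argument of \cite{DQJ} does
not carry over, because training and validation entries are dependent under
Bernoulli sampling.

\paragraph*{Overview of our results}
We resolve both issues. Below, $\tilde O$ hides powers of the logarithms of $n$
and of the relative target accuracy. It hides no dependence on $\kappa$.

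\begin{theorem}[Informal]
Let the width $r$ be any integer exceeding a constant multiple of $\rn$ plus
$\tilde O(1)$. Given $\tilde O(\mu n\rn)$ entries, the $t$-th iterate of \GD\ with
\SRI\ has relative error $\tilde O(1/t)$ in spectral norm, until it reaches the
target accuracy or the noise level.
\end{theorem}

\begin{theorem}[Informal]
A stopping rule that uses only the training loss returns an iterate with squared
Frobenius error $\tilde O(\sigma^2n\rn/p)$. The error is $O(\sigma^2n\rn/p)$ if the
smallest nonzero eigenvalue of $\Xn$ exceeds $\sigma\sqrt{n/p}$ by a
polylogarithmic factor.
\end{theorem}

As Table~\ref{tab} shows, the dependence of the sample size on $\rn$, $\mu$ and
$\kappa$ improves even on the guarantees for \GD\ with known rank and spectral
initialization.

\begin{table}[t]
\centering\small
\caption{Guarantees for unregularized \GD\ in matrix completion. Logarithmic
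factors are omitted. The alignment condition of \cite{MF} is verified there for
Gaussian initialization when $r\ge n/2$.}\label{tab}
\begin{tabular}{c|c|c|c|c}
 & Number of entries & Initialization & Width & Noise\\ \hline
\cite{MWCC} & $\mathrm{poly}(\kappa)\,\mu^3n\rn^3$ & spectral & $r=\rn$ & yes\\
\cite{CLL} & $\mathrm{poly}(\kappa)\,\mu^2n\rn^2$ & spectral & $r=\rn$ & no\\
\cite{MF} & $\kappa^6\mu^4n\rn^9$ & small, aligned & $r\ge\rn$ & no\\
This paper & $\mu n\rn$ & small, Gaussian & $r\gtrsim\rn+\tilde O(1)$ & yes
\end{tabular}
\end{table}

\paragraph*{Relationship to earlier techniques}
We use no leave-one-out sequences and no splitting of the iterate into signal and
error. The proof has two main parts. The first shows that arbitrarily nested
applications of one sampling operator obey essentially the bounds they would obey
with fresh samples. It follows the moment method of Cand\`es and Tao \cite{CT}.
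Its combinatorial core, which combines two-edge cuts with pairs of edge-disjoint
spanning trees, is adapted from Nelson and Nguyen \cite{NN}. The second part
writes the trajectory as a series of such nested expressions and bounds the series
uniformly in $\kappa$. It uses the Riccati structure of factorized dynamics
\cite{Fuk} and the classical linearization of Riccati recursions \cite{AM}. The
idea of treating discretization as one more perturbation appears in \cite{Wind}.

\paragraph*{Paper organization}
Section~\ref{sec:main} states the guarantee for the trajectory, and
Section~\ref{sec:stop} analyzes the stopping rule. Section~\ref{sec:disc} lists
what remains open. Appendix~\ref{app:main} derives the main theorem from two
propositions, which are proved in Appendices~\ref{app:prob} and~\ref{app:dyn}.

\subsection{Related work and notation}

\paragraph*{Noiseless regime}
Before \cite{MF}, Kim and Chung \cite{KC} analyzed \GD\ with \SRI\ for $r=\rn=1$.
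The landscape analysis of \cite{GLM} uses an explicit incoherence penalty. Nearly
linear dependence on the rank is known for other algorithms. Cai, Lu and You
\cite{CLY} obtain $\mu n\rn\log n\log(n\kappa)$ entries for Riemannian gradient
descent with a dedicated multiscale initialization. The recent preprints
\cite{Har,Yan} give order-optimal bounds for nuclear norm minimization. For
Gaussian measurements, St\"oger and Zhu \cite{SZ} obtain $n\rn\kappa^2$ samples
for \GD\ with known rank and spectral initialization.

\paragraph*{Noisy regime}
Optimal or nearly optimal errors are known for nuclear norm penalization
\cite{KLT,NW}, and for \GD\ with known rank and bounded $\kappa$ \cite{MWCC}. The
guarantees for over-parameterized \GD\ with \SRI\ on a fixed noisy sample in
\cite{DQJ,Wind} assume RIP. For Gaussian measurements they need $n\rn^2\kappa^4$
samples, and their squared error carries a factor $\kappa^2$.

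\paragraph*{Notation}
We write $\|Z\|$, $\|Z\|_F$, $\|Z\|_*$ and $\|Z\|_\infty$ for the spectral,
Frobenius, nuclear and entrywise maximum norms, and $\circ$ for the entrywise
product. The smallest nonzero eigenvalue of $\Xn$ is $\lm$, and
$\kappa=\|\Xn\|/\lm$. The notation $x\lesssim y$ hides a universal constant.

\section{\GD\ with \SRI\ has minimax optimal iterates}\label{sec:main}

We first fix the model and the algorithm, and then state the main theorem.

\subsection{Gradient descent and preliminaries}

The set $\Omega$ and the noise $\xi$ are symmetric. For $i\le j$, the indicators
$\omega_{ij}=\mathbf 1\{(i,j)\in\Omega\}$ are Bernoulli$(p)$, and
$\Ex e^{s\xi_{ij}}\le e^{\sigma^2s^2/2}$ for all real $s$. In particular, the noise
is centered. Let $N\in\R^{n\times r}$ have $\mathcal N(0,1/r)$ entries. All these
variables are independent. Given a stepsize $\eta$ and a scale $\alpha$, the
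algorithm is
\begin{equation}\label{eq:gd}
U_0=\alpha N,\qquad U_{t+1}=U_t-\eta\nabla f(U_t)=(I+\eta R(U_t))U_t,
\end{equation}
where $R(U)=p^{-1}\PO(Y-UU^\top)$. We write $X_t=U_tU_t^\top$.

\begin{definition}[Incoherence]
Let the columns of $V_\natural$ be an orthonormal basis of the column space of
$\Xn$. Define $\nu$ and $\mu$ by
$\nu=\mu\rn/n=\max_i\|V_\natural^\top e_i\|_2^2$.
\end{definition}

We assume $n\ge2$ and $\rn\ge1$, so that $1/n\le\rn/n\le\nu\le1$. Put
\[
L=\log\frac1{2\eta\alpha^2},\qquad \zeta=\sigma\sqrt{\frac np},\qquad
\tn Z=\max\Big\{\|Z\|,\ \frac{\|Z\|_F}{\sqrt{\rn}},\ \frac{\|Z\|_\infty}{\nu}\Big\}.
\]
The minimax rate is $\rn\zeta^2$. The norm $\tn{\cdot}$ is scaled so that
$\tn{\Xn}=\|\Xn\|$.

\subsection{Sample size and statistical error guarantee}

\begin{theorem}\label{thm:main}
There are universal constants $c_\star\in(0,1)$ and $C_\star$ for which the
following holds. Suppose that
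\begin{equation}\label{eq:ass}
L\ge10\log n,\qquad p\ge C_\star\frac{\mu\rn L^6}{n},\qquad
r\ge C_\star(\rn+L^2),\qquad \eta\le\frac1{C_\star L^2(\|\Xn\|+\zeta)}.
\end{equation}
Let $T=\min\{e^{L/10},\,c_\star/(\eta L\zeta)\}$. With probability at least
$1-e^{-L}$, the following statements hold for all integers $1\le t\le T$.
\begin{enumerate}
\item[(a)] $\displaystyle\tn{X_t-\Xn}\lesssim\frac L{\eta t}$.
\item[(b)] If $t\ge16L/(\eta\lm)$, then
$\tn{X_t-\Xn}\lesssim L^2\zeta+\alpha/\sqrt\eta$ and
\[
\|X_t-\Xn\|_F\lesssim\sqrt{\rn}\,
\Big(\zeta+\frac{L^4\zeta^2}{\lm}+\frac\alpha{\sqrt\eta}\Big).
\]
\item[(c)] $\displaystyle\|p^{-1}\PO(X_t-\Xn)\|_F\le\frac{c_\star\sqrt n}{40\,\eta Lt}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The assumptions involve neither $\kappa$
nor an upper bound on $r$. To meet them, fix $L$, choose $\eta$ from an upper bound
on $\|\Xn\|+\zeta$, and set $\alpha^2=e^{-L}/(2\eta)$. When $L\asymp\log n$, the
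initialization is only polynomially small. Note that \eqref{eq:ass} and $p\le1$
force $n\ge C_\star$. By enlarging $C_\star$, we may therefore assume throughout
that $L$ exceeds any given constant.

\begin{corollary}[Noiseless completion]
Let $\sigma=0$ and $\varepsilon\in(0,1)$. Take $L=C\log(n/\varepsilon)$ with $C$ a
large universal constant, and $\eta=1/(C_\star L^2\|\Xn\|)$. If $p$ and $r$ satisfy
\eqref{eq:ass}, then with probability at least $1-n^{-10}$ we have
$\tn{X_t-\Xn}\le\varepsilon\|\Xn\|$ at a time
$t\lesssim\min\{\kappa,1/\varepsilon\}L^3$.
\end{corollary}

\begin{proof}
If $\kappa>1/\varepsilon$, use (a) with $t\asymp L^3/\varepsilon$. Otherwise use (b)
with $t\asymp\kappa L^3$, and note that
$\alpha/\sqrt\eta\lesssim L^2e^{-L/2}\|\Xn\|$. In both cases $t\le e^{L/10}$.
\end{proof}

The horizon $T$ depends on the unknown noise level. The next section locates it
from the data.

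\section{Stopping via the training loss}\label{sec:stop}

\subsection{The stopping rule}

Part (c) of Theorem~\ref{thm:main} implies that, near time $T$, the training
residual consists mostly of noise. The training loss then estimates $\zeta$, and
no entries need to be held out. We run \eqref{eq:gd} on all the data and stop at
\begin{equation}\label{eq:stop}
\hat t=\min\Big\{t\ge1:\ \eta\,t\,\ell_t\ge\frac{c_\star}{20L}\Big\},
\qquad\text{where}\quad \ell_t=2\sqrt{\frac{f(U_t)}{np}}.
\end{equation}
The rule uses none of $\rn$, $\mu$, $\kappa$, $\sigma$, and it needs no iterate
after $\hat t$.

\subsection{Guarantee of the stopping rule}

\begin{theorem}\label{thm:stop}
Assume \eqref{eq:ass}, $\eta\zeta\ge e^{-L/10}$, and
$\Ex\xi_{ij}^2\ge\sigma^2/10$ for all $i,j$. With probability at least
$1-2e^{-L}$, we have $T/80\le\hat t\le T$ and
$\tn{X_{\hat t}-\Xn}\lesssim L^2\zeta$. In particular,
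\[
\|X_{\hat t}-\Xn\|_F^2\lesssim L^4\,\frac{\sigma^2n\rn}{p}.
\]
If moreover $\lm\ge L^4\zeta$, then on the same event
\[
\|X_{\hat t}-\Xn\|_F^2\lesssim\frac{\sigma^2n\rn}{p}.
\]
\end{theorem}

\begin{proof}
The assumptions give $T=c_\star/(\eta L\zeta)\ge1$. Let $E=p^{-1}\PO(\xi)$ and
$\ell=\|E\|_F/\sqrt n$, so that $\zeta^2/10\le\Ex\ell^2\le\zeta^2$. The variables
$\omega_{ij}\xi_{ij}^2/\sigma^2$, $i\le j$, are independent, and their $k$-th
moments are at most $pC^kk!$. By Bernstein's inequality, $\zeta/5\le\ell\le2\zeta$
except with probability $2e^{-cn^2p}\le e^{-L}$. We work on this event and on that
of Theorem~\ref{thm:main}.

Since $\ell_t=\|R(U_t)\|_F/\sqrt n$, part (c) gives
$\eta t|\ell_t-\ell|\le c_\star/(40L)$ for $t\le T$. At
$t=\lfloor T\rfloor\ge T/2$ we get
$\eta t\ell_t\ge c_\star/(10L)-c_\star/(40L)$, so $\hat t\le T$. At $t=\hat t$ we
get $2\eta\hat t\zeta\ge c_\star/(20L)-c_\star/(40L)$, so $\hat t\ge T/80$. Part (a)
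now gives the first error bound.

If $\lm\ge L^4\zeta$, then $16L/(\eta\lm)\le T/80$ because $L$ is large. Also
$\alpha/\sqrt\eta\le e^{-L/2}/\eta\le\zeta$. Part (b) gives the last claim.
\end{proof}

With the largest stepsize allowed by \eqref{eq:ass}, the condition
$\eta\zeta\ge e^{-L/10}$ holds for $L\asymp\log(n+\|\Xn\|/\zeta)$. The variance
condition holds for Gaussian noise of variance $\sigma^2$.

\section{Discussion}\label{sec:disc}

For PSD matrix completion, small initialization and early stopping give the
optimal sample size and the optimal error up to logarithmic factors, with no
dependence on the condition number.

Several questions remain. Our proof uses over-parameterization to make the
initialization nearly isotropic on the signal space, so it does not cover $r=\rn$.
It also does not cover the rectangular factorization $UV^\top$, where discrete
steps unbalance the two factors. As in the over-parameterized theorem of
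\cite{MF}, the sample size grows with $\log(1/\alpha)$. We do not know the best
power of $L$, and we have not optimized the constants. Finally, the rule
\eqref{eq:stop} avoids the overfitting phase, but we do not describe that phase.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Replace $\Xn,\xi,U_t$ by $M=2\eta\Xn$, $2\eta\xi$, $\sqrt{2\eta}\,U_t$, and keep the
symbols $\sigma,\zeta,\lm$ for the rescaled quantities. The stepsize becomes $1/2$.
Put
\[
a=e^{-L},\qquad H_{ij}=\frac{\omega_{ij}}p-1,\qquad \D Z=H\circ Z,\qquad
E=p^{-1}\PO(\xi),\qquad W=NN^\top-I.
\]
The iterates then satisfy
\begin{equation}\label{eq:rec}
X_0=a(I+W),\quad X_{t+1}=(I+\tfrac12R_t)X_t(I+\tfrac12R_t),\quad
R_t=(M-X_t)+\D(M-X_t)+E.
\end{equation}
We may assume $T\ge1$. We often use $n,T\le a^{-1/10}$ and $1/p\le n$. The letter
$C$ denotes absolute constants that do not depend on the constants
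$c_0,c_1,c_\star,C_1,C_2,C_\star$ chosen below.

\subsection{Proof strategy}

If $H$, $E$ and $W$ vanish, \eqref{eq:rec} is a scalar recursion on the eigenvalues
of $M$. We expand around this case. First we define a class of monomials in
$H,E,W$, called words, and show that words of moderate degree are small with high
probability. Then we show, deterministically, that the solution of \eqref{eq:rec}
is a combination of words with controlled coefficients. Finally we truncate at a
degree of order $L^2$. The truncation solves the recursion so accurately that a
crude stability estimate ties it to the true trajectory.

\paragraph*{Atoms and words}
A deterministic $n\times n$ matrix is \emph{flat} if its spectral norm is at most
$1$, its rows and columns have Euclidean norm at most $\sqrt\nu$, and its entries
have modulus at most $\nu$. An \emph{atom} is a flat matrix with nuclear norm at
most $\rn$. Examples of atoms are $I/n$, $e_ie_j^\top/n$, and
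$V_\natural AV_\natural^\top$ with $\|A\|\le1$.

\begin{definition}
Words are defined recursively. A \emph{letter} is an atom, $W$, $E$, or $\D u$ for
an anchored word $u$. A \emph{word} is a finite, possibly empty, product of letters
with the following property: once the letters $E$ and $\D u$ are deleted, every $W$
has an atom immediately on each side. A word is \emph{anchored} if one of its own
letters is an atom (atoms inside a letter $\D u$ do not count).
\end{definition}

Fix positive parameters $\delta,\gamma,\rho$ with $\delta,\rho\le1$. Suppose that
$\D$, $E$, $W$ occur $d$, $m$, $j$ times in a word $w$, counting all levels of
nesting. Its degree and weight are
\[
\deg w=d+m+j,\qquad \wt(w)=\delta^d\gamma^m\rho^j.
\]
If $\sigma=0$, we omit the letter $E$ and set $\gamma=0$.

\paragraph*{Two norms}
Regard the entries of the symmetric matrices $H,E,W$ as indeterminates. The words
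of degree $h$ span a finite-dimensional space of homogeneous matrix polynomials.
For $Z$ in this space, let $|Z|$ be the infimum of $\sum|c_w|\wt(w)$ over all finite
representations $Z=\sum c_ww$ by words of degree $h$. Let $\an Z$ be the infimum
over representations by anchored words. Since $w=n(I/n)w$,
\begin{equation}\label{eq:compare}
|Z|\le\an Z\le n|Z|.
\end{equation}
Both are norms, because the words of degree $h$ are uniformly bounded at each fixed
value of $(H,E,W)$.

Let $\alg$ be the Banach space of formal series $Z=\sum_{h\ge0}Z^{(h)}$ with
$|Z|:=\sum_h|Z^{(h)}|<\infty$, and put $\an Z=\sum_h\an{Z^{(h)}}$. Transposition
preserves both norms. A product of words is a word, and $uWu'$ is an anchored word
when $u,u'$ are anchored. Hence
\begin{equation}\label{eq:rules}
\begin{gathered}
|I|\le1,\qquad |E|\le\gamma,\qquad |ZZ'|\le|Z||Z'|,\qquad
\an{ZZ'}\le\min\{\an Z|Z'|,\ |Z|\an{Z'}\},\\
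|\D Z|\le\delta\an Z,\qquad \an{ZWZ'}\le\rho\an Z\an{Z'}.
\end{gathered}
\end{equation}
In particular, $\alg$ is a Banach algebra and $\an W\le n^2$. For any scalar
function $g$,
\begin{equation}\label{eq:fun}
\an{g(M)-g(0)I}\le\max_{\lambda\in\operatorname{spec}M}|g(\lambda)-g(0)|.
\end{equation}
Let $\sX_t,\sR_t\in\alg$ be the solution of \eqref{eq:rec} in $\alg$. Put
$\Delta_t=M-\sX_t$ and $d_t=\an{\Delta_t}$. These objects are not random.

\subsection{Two propositions and the proof of Theorem~\ref{thm:main}}

The first proposition says that the two norms control the actual random matrices.
Let $\Lambda_i=p^{-1}\operatorname{diag}(\omega_{i1},\dots,\omega_{in})$ and
$\|Z\|_\Omega=\max_i\|\Lambda_i^{1/2}Z\Lambda_i^{1/2}\|$.

\begin{proposition}\label{prop:prob}
There is an absolute constant $C_2$ with the following property. Let
$L\ge10\log n$, let $K\ge L+1$ be an integer, and suppose that
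\begin{equation}\label{eq:weights}
C_2\sqrt{K\nu/p}\le\delta\le1,\qquad C_2\sqrt K\,\zeta\le\gamma,\qquad
C_2\sqrt{(\rn+K)/r}\le\rho\le1.
\end{equation}
Fix $Z\in\alg$ and evaluate its components at the random $(H,E,W)$. With probability
at least $1-2(K+1)e^{-2L}$, for all $h\le K$,
\[
\|Z^{(h)}\|\le C4^{-h}|Z|,\qquad
\tn{Z^{(h)}}+\|Z^{(h)}\|_\Omega\le C4^{-h}\an Z.
\]
\end{proposition}

The second proposition bounds the formal trajectory.

\begin{proposition}\label{prop:dyn}
There is an absolute constant $c_0\in(0,1)$ with the following property. Suppose
that $L\ge1/c_0$, $1\le n,T\le e^{L/10}$, and
\[
\max\{\|M\|,e^{-L/10}\}\le\delta\le c_0/L^2,\qquad \gamma T\le c_0,\qquad\rho\le c_0.
\]
Then the following hold for $0\le t\le T$.
\begin{enumerate}
\item[(a)] $d_t\le10\min\{\delta,L/t\}$.
\item[(b)] If $t\ge32L/\lm$, then $d_t\le C(L\gamma+\sqrt a)$ and
\[
\sX_t-M=F_t+F_t^\top+Z_t,\qquad F_t=\sum_{s<t}A_{t,s}V_s\,g_{t,s}(M),\qquad
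\an{Z_t}\le C\Big(\frac{L^2\gamma^2}{\lm}+\sqrt a\Big).
\]
Here $A_{t,s}$ is a constant matrix with $\|A_{t,s}\|\le2$. The scalar functions
satisfy $|g_{t,s}(0)|\le a$, and $|g_{t,s}(\lambda)|\le\lambda(1+\lambda)^{(s-t)/2}$
at the nonzero eigenvalues of $M$. The elements $V_s\in\alg$ do not depend on $t$.
They satisfy $|V_s|\le1$, and $|V_s-E/2|\le C\delta(L\gamma+\sqrt a)$ for
$s\ge24L/\lm$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
K=\lceil C_1L^2\rceil,\qquad\delta=c_1/L^2,\qquad\gamma=C_2\sqrt K\,\zeta,\qquad
\rho=c_0.
\]
We choose the constants in the following order. First $C_1$ is large, as Step 2
requires. Next $c_\star$ is so small that $\gamma T\le c_0$. Then $c_1\le c_0$ is
small, as Step 3 requires. Finally $C_\star$ is so large that \eqref{eq:ass} implies
the remaining hypotheses of both propositions.

Apply Proposition~\ref{prop:prob} to $I+W$ and, for every $t\le T$ for which they
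are defined, to
\[
\sX_t,\quad\Delta_t,\quad\D\Delta_t,\quad\sR_t,\quad V_t,\quad V_t-E/2,\quad Z_t,\quad
\Psi_t:=(I+\tfrac12\sR_{t-1})\cdots(I+\tfrac12\sR_0).
\]
The total failure probability is at most $CTKe^{-2L}\le e^{-L}/2$. For each of these
elements, let $\widehat Z=\sum_{h\le K}Z^{(h)}$ be the evaluated truncation. Then
\begin{equation}\label{eq:hat}
\|\widehat Z\|\le C|Z|,\qquad\tn{\widehat Z}+\|\widehat Z\|_\Omega\le C\an Z.
\end{equation}

\emph{Step 1: the truncation nearly solves the recursion.}
We have $|\sR_t|\le2d_t+\gamma$. Proposition~\ref{prop:dyn}(a) and $\log T\le L$ give
\begin{equation}\label{eq:sumR}
\sum_{t\le T}|\sR_t|\le CL^2,\qquad\text{and hence}\qquad|\Psi_t|\le e^{CL^2}.
\end{equation}
Suppose two or three series have evaluated components bounded by $4^{-h}e^{CL^2}$
for $h\le K$. The product of their truncations differs from the truncation of their
product only by terms of total degree above $K$. These terms sum to at most
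$2^{-K}e^{CL^2}$ in norm. We apply this observation to
$\sX_t=a\Psi_t(I+W)\Psi_t^\top$ and to $\Psi_{t+1}=(I+\frac12\sR_t)\Psi_t$. We also have
\[
\widehat\sR_t=p^{-1}\PO(M-\widehat\sX_t)+E-\D\Delta_t^{(K)},\qquad
\|U_0\|^2=a\|I+W\|\le1.
\]
The maps $p^{-1}\PO$ and $\D$ enlarge the Frobenius norm by a factor of at most $n$.
Hence the matrices $\tilde U_t=\widehat\Psi_tU_0$ satisfy $\tilde U_0=U_0$, and each of
\begin{equation}\label{eq:defect}
\|\tilde U_t\tilde U_t^\top-\widehat\sX_t\|_F,\qquad
\|R(\tilde U_t)-\widehat\sR_t\|_F,\qquad
\|\tilde U_{t}-\Phi(\tilde U_{t-1})\|_F
\end{equation}
is at most $2^{-K}e^{CL^2}$. Here $\Phi(U)=U-\frac12\nabla f(U)$ is the gradient step.

\emph{Step 2: stability.}
Let $\|U-\tilde U_t\|_F\le e^{-L^2}$. Since $\an{\sX_t}\le11\delta$, the bounds
\eqref{eq:hat} and \eqref{eq:defect} give, for large $C_1$,
\begin{equation}\label{eq:close}
\|UU^\top-\widehat\sX_t\|_F+\|R(U)-\widehat\sR_t\|_F\le e^{-2L},\qquad
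\|UU^\top\|_\Omega\le C\delta+ne^{-2L}\le1.
\end{equation}
The Hessian of $f$ is
\[
\nabla^2f(U)[S,S]=-\tr(S^\top R(U)S)+\frac1{2p}\|\PO(US^\top+SU^\top)\|_F^2.
\]
Its last term lies between $0$ and
$2\sum_i\|\Lambda_i^{1/2}US^\top e_i\|_2^2\le2\|UU^\top\|_\Omega\|S\|_F^2$. So the
Hessian has its spectrum in $[-\|R(U)\|,\,2+\|R(U)\|]$. Therefore $\Phi$ is Lipschitz
on this ball with constant $1+C|\sR_t|+e^{-2L}$. By \eqref{eq:sumR}, the product of
these constants over $t\le T$ is at most $e^{CL^2}$. Induction on $t$ now gives
\[
\|U_t-\tilde U_t\|_F\le T2^{-K}e^{CL^2}\le e^{-L^2},
\]
provided $C_1$ is large. Thus \eqref{eq:close} holds at $U=U_t$. In particular,
$\tn{X_t-\widehat\sX_t}\le a$.

\emph{Step 3: parts (a), (c) and the first bound of (b).}
By \eqref{eq:hat}, $\tn{X_t-M}\le Cd_t+a$. Since $\gamma\lesssim L\zeta$,
Proposition~\ref{prop:dyn} gives (a) and the first bound of (b) after undoing the
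rescaling. Next, $\widehat\sR_t-E=\widehat\Delta_t+\widehat{\D\Delta_t}$ and
$\sqrt{\rn/n}\le\delta$. Hence
\[
\|p^{-1}\PO(M-X_t)\|_F=\|R(U_t)-E\|_F\le C(\sqrt{\rn}+\delta\sqrt n)d_t+e^{-2L}
\le\frac{Cc_1\sqrt n}{Lt}.
\]
This is (c) once $Cc_1\le c_\star/20$.

\emph{Step 4: the Frobenius bound of (b).}
We use \cite[Corollary 3.12 and Remark 3.13]{BvH}. Let a symmetric matrix have
independent centered entries on and above the diagonal, bounded by $b$, whose
variances sum to at most $v^2$ in every row. Then its norm exceeds $Cv+s$ with
probability at most $ne^{-s^2/(Cb^2)}$.

Truncate the $\xi_{ij}$ at $4\sigma\sqrt L$. This changes none of them, except with
probability $2n^2e^{-8L}$, and it changes each mean by at most $2\sigma e^{-4L}$. We
obtain $\|E\|\le C(\zeta+\sigma L/p)\le C\zeta$, except with probability $e^{-L}/2$.

It follows that
$\|\widehat V_s\|\le\|E\|+C\delta(L\gamma+\sqrt a)\lesssim\zeta+\sqrt a$ for
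$s\ge24L/\lm$. For all $s$ we have $\|\widehat V_s\|\le C$. Let $t\ge32L/\lm$, and let
$v$ be a unit eigenvector of $M$ with eigenvalue $\lambda>0$. Then
$\sum_{s<t}|g_{t,s}(\lambda)|\le3$, and the terms with $s<24L/\lm$ contribute at most
$te^{-2L}$ to this sum. So $\|\widehat F_tv\|_2\lesssim\zeta+\sqrt a$. If instead
$Mv=0$, then $\|\widehat F_tv\|_2\le Cat$. Summing squares over an eigenbasis gives
$\|\widehat F_t\|_F\lesssim\sqrt{\rn}(\zeta+\sqrt a)$. Finally, \eqref{eq:hat} gives
$\|\widehat Z_t\|_F\lesssim\sqrt{\rn}(L^4\zeta^2/\lm+\sqrt a)$, which completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:prob}}\label{app:prob}

\subsection{A bound on graph sums}

Graphs may have loops and multiple edges, and a loop adds two to the degree. Suppose
each edge $\mathsf e=(x,y)$ carries an $n\times n$ matrix $Z_{\mathsf e}$. The
\emph{value} of the graph is
\[
\sum_{\iota}\ \prod_{\mathsf e=(x,y)}(Z_{\mathsf e})_{\iota(x)\iota(y)},
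\]
where $\iota$ runs over all maps from the vertices to $\{1,\dots,n\}$. Reversing an
edge and transposing its matrix does not change the value. The next proof adapts an
argument of \cite{NN}.

\begin{lemma}\label{lem:graph}
Consider a connected graph with $v$ vertices, $e$ edges and only even degrees. If all
its matrices are flat and at least one is an atom, then its value has modulus at most
$\rn\nu^{e-v}$.
\end{lemma}

\begin{proof}
We use the theorem of Nash-Williams and Tutte \cite{NWT,Tutte}: a graph has two
edge-disjoint spanning trees if every partition of its vertices into $k$ classes is
crossed by at least $2(k-1)$ edges.

First consider a graph with $v'$ vertices and $e'$ flat edges that has two such trees.
Fix vertices $x,y$, possibly equal. Let $B_{ij}$ be the sum defining the value,
restricted to $\iota(x)=i$ and $\iota(y)=j$. We claim that
\begin{equation}\label{eq:twotrees}
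\|B\|\le\nu^{e'-v'+1}.
\end{equation}
Fix $\iota(x)$. Bound each edge outside the trees by $\nu$, and apply Cauchy--Schwarz
to the two trees. For one tree, the sum of the products of squared entries is at most
$\nu^{v'-1}$, as we see by summing over leaves successively. Hence
$\sum_j|B_{ij}|\le\nu^{e'-2(v'-1)}\nu^{v'-1}$. Column sums obey the same bound, and
\eqref{eq:twotrees} follows.

We now induct on $v$. Fix an edge carrying an atom $A$, and an endpoint $x_0$ of it.
Every cut has a positive even number of edges.

Suppose no cut has two edges. Then a partition into $k\ge2$ classes is crossed by at
least $2k$ edges. So the graph without the fixed edge has two edge-disjoint spanning
trees; this is trivial if $v=1$. By \eqref{eq:twotrees}, the value has modulus at most
$\|A\|_*\nu^{(e-1)-v+1}\le\rn\nu^{e-v}$.

Otherwise, let $S$ be a minimal vertex set that avoids $x_0$ and has exactly two
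outgoing edges. Each nonempty proper subset of $S$ has at least four outgoing edges.
So a partition of $S$ into $k\ge2$ classes is crossed by at least $(4k-2)/2$ edges
inside $S$. Thus \eqref{eq:twotrees} applies to the graph induced on $S$, which has
$e_S$ edges, say. Summing over the indices in $S$ replaces $S$ and its two outgoing
edges, with matrices $Z_1,Z_2$, by a single edge with matrix
\[
\nu^{e_S-|S|+1}\,Z_1B'Z_2,\qquad\|B'\|\le1.
\]
The matrix $Z_1B'Z_2$ is flat, and it is an atom if $Z_1$ or $Z_2$ is one. The fixed
edge does not lie inside $S$, so the new graph satisfies the hypotheses. It has $v-|S|$
vertices and $e-e_S-1$ edges, and the induction hypothesis finishes the proof.
\end{proof}

\subsection{Moments of words}

Write $\wt'(w)=30^{-\deg w}\wt(w)$.

\begin{lemma}\label{lem:mom}
Assume \eqref{eq:weights} with $C_2$ large. For anchored words $w_1,\dots,w_q$ of
total degree at most $4K$,
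\begin{equation}\label{eq:mom1}
\Big|\Ex\prod_{l=1}^q\tr w_l\Big|\le\rn^q\prod_{l=1}^q\wt'(w_l).
\end{equation}
For an anchored word $w$ with $2q\deg w\le4K$ and any indices $i,i'$,
\begin{equation}\label{eq:mom2}
\Ex\,(w_{ii'})^{2q}\le\rn\,\nu^{2q-2}\,\wt'(w)^{2q}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Diagrams.}
Draw a word as a path of \emph{solid} edges together with some \emph{chords}. An atom
or $W$ is a solid edge carrying that matrix. The letter $E$ is a solid edge carrying
the all-ones matrix, with a parallel chord carrying $E$. The letter $\D u$ is the
diagram of $u$, with a chord carrying $H$ between its first and last vertices. Products
are concatenated. Consider the graph formed by all vertices and all chords. It has the
following properties.
\begin{enumerate}
\item[(i)] It is a forest, and each of its trees contains at most one end of a $W$-edge.
\item[(ii)] The trees of the first and last vertices contain no such end. They are
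distinct if the word is anchored.
\end{enumerate}
Both follow by induction on the nesting depth. By (ii), the outer chord of $\D u$ joins
two distinct trees that contain no end of a $W$-edge. In a product, each maximal run of
letters $E$ and $\D u$, possibly empty, forms one tree from the outer trees of its
letters. By the definition of a word, a run with $W$ on one side has an atom on the
other. An atom separates the first run from the last run of an anchored word.

The same induction shows that, on the solid path with the all-ones edges ignored, every
$W$-edge lies between two atoms.

The product of traces in \eqref{eq:mom1} is the value of the graph obtained by closing
each diagram into a cycle. By (ii), property (i) persists. Let the words contain $e_0$
atoms and $d,m,j$ occurrences of $\D,E,W$ in total. There are $e_0+m+j$ vertices and
$h:=d+m$ chords. So the chord forest has $e_0+j-d$ trees.

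\emph{Expectation over the initialization.}
By Wick's formula, the expectation over $N$ is a sum over pairings $\pi$ of the $2j$
ends of $W$-edges. Since $W$ is centered, no $W$-edge has its two ends paired together.
The term of $\pi$ is obtained by deleting the $W$-edges and identifying paired ends. Its
coefficient is $r^{c(\pi)-j}$, where $c(\pi)$ is the number of cycles formed by $\pi$ and
the $W$-edges.

After this operation there are $e=e_0+m$ solid edges. They form $k(\pi)$ disjoint cycles,
say, and each cycle contains an atom. By (i), the chord graph now has $e_0-d$ components.

Let $\bar W$ be the leading $\rn\times\rn$ block of $W$, and let $j_l$ count the
occurrences of $W$ in $w_l$. The same Wick formula in dimension $\rn$ gives
\begin{equation}\label{eq:wick}
\sum_\pi\rn^{k(\pi)}r^{c(\pi)-j}=\Ex\prod_{l=1}^q\tr\bar W^{j_l}
\le\rn^q\,\Ex\|\bar W\|^j\le\rn^q\Big(C\sqrt{\frac{\rn+K}r}\Big)^j.
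\end{equation}
The last step integrates the bound of \cite[Theorem 4.6.1]{Ver}: with probability at
least $1-2e^{-s^2}$, we have $\|\bar W\|\le C\max\{\epsilon,\epsilon^2\}$, where
$\epsilon=(\sqrt{\rn}+s)/\sqrt r$.

\emph{Expectation over the data.}
Fix $\pi$. For each index assignment, the expectation of the product of the $h$ chord
variables is a sum, over partitions of the chords, of products of joint cumulants of the
blocks. The cumulant of a block $B$ vanishes unless all its chords carry the same
unordered pair of indices. It also vanishes if $|B|=1$.

The function $\log\big(1+p(e^{z}\Ex e^{z'\xi_{ii'}/\sigma}-1)\big)$ is analytic and
bounded by $p$ on a complex polydisc of absolute radius around zero. Its derivative in
$z'$ vanishes at $z'=0$. Let $B$ contain $m_B$ chords carrying $E$. By Cauchy's estimate,
its cumulant at the pair $\{i,i'\}$ equals
\begin{equation}\label{eq:cum}
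C^{|B|}\,|B|!\;p^{1-|B|}\sigma^{m_B}\,\Theta_{ii'},\qquad|\Theta_{ii'}|\le1.
\end{equation}
The matrix $\Theta$ has constant entries if $m_B=0$, and it is zero if $m_B=1$.

We express that two chords carry the same pair through the identity
\[
\mathbf 1_{\{x,y\}=\{x',y'\}}=\mathbf 1_{x=x',\,y=y'}+\mathbf 1_{x=y',\,y=x'}
-\mathbf 1_{x=y=x'=y'}.
\]
A partition with $b$ blocks thus gives at most $3^h$ signed terms. In each term, vertices
are identified so that all chords of a block have the same endpoints. The chord graph
still has at most $e_0-d$ components, and it has at most $b$ distinct edges. So the number
$v$ of vertices is at most $e_0-d+b$, that is,
\begin{equation}\label{eq:count}
e-v\ge h-b.
\end{equation}

It remains to absorb $\Theta$ when $m_B\ge2$. An $n\times n$ matrix with independent
centered entries bounded by $1$ has norm at most $C\sqrt n$ with probability at least
$0.9$ \cite[Theorem 4.4.5]{Ver}. So there are sign matrices $S,S'$ such that $S$, $S'$,
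$\Theta\circ S$ and $\Theta\circ S\circ S'$ all have norm at most $C\sqrt n$. Since
$1/n\le\nu\le1$, each of them is $C\sqrt{n/\nu}$ times a flat matrix. Moreover, $\Theta$ is
an entrywise product of $m_B$ of them. For even $m_B$ use $\Theta\circ S$ and $S$, for odd
$m_B$ use $\Theta\circ S\circ S'$, $S$ and $S'$, and append pairs $S,S$ as needed. We put
these factors on the $m_B$ parallel all-ones edges of the block.

Now the chords are gone and all solid edges are flat. All degrees are even. There are at
most $k(\pi)$ components, and each contains an atom. By Lemma~\ref{lem:graph},
\eqref{eq:cum} and \eqref{eq:count}, the partition contributes at most
\[
\rn^{k(\pi)}\,C^h\big(\sigma\sqrt{n/\nu}\big)^m(\nu/p)^{h-b}\prod_B|B|!\,.
\]
For $h\ge1$, the sum of $\prod_B|B|!$ over partitions with $b$ blocks is
$\frac{h!}{b!}\binom{h-1}{b-1}\le h^{h-b}\binom{h-1}{b-1}$. Only $b\le h/2$ occurs, and
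$h\nu/p\le4K\nu/p\le1$. The sum over all partitions is therefore at most
\[
\rn^{k(\pi)}\big(C\sqrt{K\nu/p}\big)^d\big(C\sqrt K\,\zeta\big)^m,
\]
and this also holds for $h=0$. Together with \eqref{eq:wick} and \eqref{eq:weights}, this
proves \eqref{eq:mom1}.

\emph{Entries.}
For \eqref{eq:mom2}, start from the diagram of $\tr(ww^\top)^q$. By (ii), the $2q$
junctions between its factors lie in distinct trees, none of which contains an end of a
$W$-edge. Identify the odd junctions with each other, and the even junctions with each
other. This lowers the number of trees by $2q-2$, so \eqref{eq:count} improves to
$e-v\ge h-b+2q-2$. We must also fix the indices of the two new vertices to be $i$ and $i'$.
To do so, just before applying Lemma~\ref{lem:graph}, multiply an incident solid edge by
$e_ie_i^\top$ or $e_{i'}e_{i'}^\top$. This preserves flat matrices and atoms. The rest of the
argument is unchanged.
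\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prob}]
Fix $h\le K$ and let $q=\lceil L/(h+1)\rceil$, so that $2L\le2q(h+1)\le4K$. Let $w$ be a
word of degree $h$, and put $b=\wt'(w)$. Applying \eqref{eq:mom1} to $(I/n)(ww^\top)^q$
gives $\Ex\|w\|^{2q}\le n^2b^{2q}$. If $w$ is anchored, Lemma~\ref{lem:mom} also gives
\[
\Ex\|w\|_F^{2q}\le\rn^qb^{2q},\qquad\Ex\|w\|_\infty^{2q}\le n^5(\nu b)^{2q}.
\]
For the remaining seminorm, we have
\[
\|w\|_\Omega^{2q}\le\sum_i\tr(\Lambda_iw\Lambda_iw^\top)^q
=\sum_{i,l}\tr\big[e_ie_l^\top(\Lambda_iw\Lambda_iw^\top)^qe_le_i^\top\big].
\]
If a matrix $S$ is supported on row $i$, then $S\Lambda_i=S+\D S$. Use this identity from
left to right. Each summand becomes $n^2$ times a sum of $4^q$ traces of anchored words,
each of degree at most $2q(h+1)$ and with $\wt'\le b^{2q}$. Hence
$\Ex\|w\|_\Omega^{2q}\le n^5(2b)^{2q}$.

Note that $n^{5/(2q)}\le e^{h+1}$. Apply Minkowski's inequality and take the infimum over
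representations of $Z^{(h)}$. The $2q$-th moment norm of $\|Z^{(h)}\|$ is then at most
$C(e/30)^h|Z|$, and that of $\tn{Z^{(h)}}+\|Z^{(h)}\|_\Omega$ is at most $C(e/30)^h\an Z$.
By Markov's inequality, each variable exceeds $e^{h+1}$ times its bound with probability at
most $e^{-2q(h+1)}\le e^{-2L}$. Since $e^2/30<1/4$, a union bound finishes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:dyn}}\label{app:dyn}

Propagating errors step by step would lose a power of $1/a$, because the small
eigenvalues of the iterate must grow by that much. Instead, we fix the final time $t$ and
obtain $\sX_t$ from a linear boundary value problem. With suitable scalar weights, its
Green's function is bounded uniformly over the spectrum of $M$.

\subsection{A linear boundary value problem}

Fix $1\le t\le T$, and suppose that part (a) holds at all earlier times. For $s<t$ we then
have $|\sX_s|\le11\delta$, so $(I+\sX_s)^{1/2}$ is defined in $\alg$ by the binomial series.
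Put
\[
B=(I+M)^{1/2},\qquad B_s=(I+\tfrac12\sR_s)(I+\sX_s)^{1/2},\qquad V_s=B_s-B.
\]
Then \eqref{eq:rec} is exactly the Riccati recursion
\begin{equation}\label{eq:ric}
\sX_{s+1}=B_s\sX_s(I+\sX_s)^{-1}B_s^\top.
\end{equation}
With $\psi(x)=\sqrt{1+x}-1-x/2$, we have
\[
V_s=\tfrac12(E+\D\Delta_s)+\psi(\sX_s)-\psi(M)+\tfrac12\sR_s\big((I+\sX_s)^{1/2}-I\big).
\]
The series of $\psi$ starts at order two, so $|\psi(\sX_s)-\psi(M)|\le C\delta d_s$. Thus
\begin{equation}\label{eq:V}
|V_s-E/2|\le C\delta(d_s+\gamma),\qquad|V_s|\le\gamma+C\delta d_s\le1.
\end{equation}

Consider the following system for $P_0,Q_0,\dots,P_t,Q_t\in\alg$:
\begin{equation}\label{eq:bvp}
P_{s+1}=B_sP_s,\quad Q_s=B_s^\top Q_{s+1}-P_s\quad(s<t),\qquad
P_0=a(I+W)Q_0,\quad Q_t=I.
\end{equation}
Every solution satisfies $P_s=\sX_sQ_s$. Indeed, if this holds at time $s$, then
$(I+\sX_s)Q_s=B_s^\top Q_{s+1}$, and \eqref{eq:ric} gives it at time $s+1$. In particular,
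$\sX_t=P_t$.

We solve \eqref{eq:bvp} by perturbing the system
\begin{equation}\label{eq:bvp0}
P_{s+1}=BP_s+J^-_{s+1},\quad Q_s=BQ_{s+1}-P_s+J^+_s,\quad
P_0=aQ_0+J^-_0,\quad Q_t=J^+_t,
\end{equation}
which has sources $J^\pm_s$. This system decouples over the eigenspaces of $M$. For
$\lambda\ge0$, put
\[
b=\sqrt{1+\lambda},\qquad D_s=1+a\sum_{0\le j<s}b^{2j},\qquad
h_s=\sum_{0\le j<t-s}b^{2j},
\]
so that $D_t-D_s=ab^{2s}h_s$. On the eigenspace of $\lambda$, solving the two recursions
gives
\[
P_s=ab^sQ_0+\sum_{k\le s}b^{s-k}J_k^-,\qquad
Q_s=\sum_{k\ge s}b^{k-s}J_k^+-\sum_{s\le k<t}b^{k-s}P_k.
\]
Hence $Q_0=D_t^{-1}\sum_kb^k(J_k^+-h_kJ_k^-)$. Substituting back, we get
\[
P_s=\sum_kG_{++}(s,k)J_k^++G_{+-}(s,k)J_k^-,\qquad
Q_s=\sum_kG_{-+}(s,k)J_k^++G_{--}(s,k)J_k^-,
\]
where
\begin{align*}
G_{++}(s,k)&=ab^{s+k}/D_t,\\
G_{+-}(s,k)=G_{-+}(k,s)&=
\begin{cases}b^{s-k}D_k/D_t,&k\le s,\\-b^{s-k}(D_t-D_k)/D_t,&k>s,\end{cases}\\
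G_{--}(s,k)=G_{--}(k,s)&=-b^{s-k}h_sD_k/D_t,\qquad k\le s.
\end{align*}
We regard $G(x,y)$ as a symmetric kernel on the \emph{sites} $(\pm,s)$, $0\le s\le t$. The
two sites $o=(+,t)$ and $o'=(-,0)$ play a special role.

\subsection{Bounds on the Green's function}

Call $\theta\in[e^{-L/10},\delta]$ a \emph{threshold} if it satisfies both of the following:
\begin{enumerate}
\item[(T1)] $a(1+\theta)^t\le\theta$ if $M$ has an eigenvalue in $(0,\theta]$;
\item[(T2)] $a(1+\theta)^t\ge\theta$ if $M$ has an eigenvalue above $\theta$.
\end{enumerate}
Informally, a threshold separates the eigenvalues learned by time $t$ from the others. Given
a threshold, put $\beta=\sqrt{1+\theta}$ and
\begin{gather*}
\phi_s=\max\{\beta^{s-t},\sqrt{a/\theta}\},\qquad
\chi_s=1+\frac{\min\{1/\theta,\,2t/L\}}{1+t-s},\\
m(+,s)=\sqrt\theta\,\chi_s\phi_s,\qquad m(-,s)=\frac1{\sqrt\theta\,\phi_s}.
\end{gather*}
Note that $\phi_t=1$ and $1\le\phi_{s+1}/\phi_s\le\beta$.

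\begin{lemma}\label{lem:green}
Let $\lambda$ be zero or an eigenvalue of $M$.
\begin{enumerate}
\item[(a)] For every threshold $\theta$ and all sites $x,y$,
\[
|G(x,y)|\le Cm(x)m(y),\qquad|G(o,y)|\le C\sqrt\theta\,m(y),\qquad
|\lambda-G(o,o)|\le\theta.
\]
\item[(b)] If $\theta=\lm/4$ and $t\ge2L/\theta$, then $\theta$ is a threshold and
\[
|G_{+-}(t,s)|\le2,\qquad|G(o,(\pm,s))|\le C\sqrt\theta\,\phi_s\,m(\pm,s),\qquad
|\lambda-G(o,o)|\le a.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda-G(o,o)=(\lambda-a)/D_t$. The first two bounds of (a) follow from
\begin{equation}\label{eq:three}
G_{++}(s,k)\le C\theta\phi_s\phi_k\min\{\chi_s,\chi_k\},\quad
|G_{+-}(s,k)|\le\frac{2\phi_s}{\phi_k},\quad
|G_{--}(s,k)|\le\frac2{\theta\phi_s\phi_k},
\end{equation}
which we now prove.

\emph{Case $\lambda\le\theta$.}
For $k\le s$ we have $b^{s-k}\le\phi_s/\phi_k$. This is clear for $\lambda=0$, and for
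$\lambda>0$ condition (T1) gives $\phi_s=\beta^{s-t}$. Also $a\le\theta\phi_0^2$ and
$\theta\sum_{j<t}\phi_j^2\le1+at\le2$. Therefore
\[
ab^{s+k}\le\theta\phi_s\phi_k,\qquad h_s\le\frac2{\theta\phi_s^2}.
\]
These bounds imply \eqref{eq:three}, since $1\le D_k\le D_t$ and
$|G_{+-}(s,k)|=ab^{s+k}h_k/D_t$ for $k>s$. Clearly $|\lambda-a|/D_t\le\theta$.

\emph{Case $\lambda>\theta$.}
By (T2), $\phi_0=\sqrt{a/\theta}$ and $t\theta\ge\log(\theta/a)\ge L/2$. Hence
$\theta\chi_s=\theta+1/(1+t-s)$. The function $\lambda\mapsto\lambda(1+\lambda)^{-t/2}$
decreases on $[\theta,1]$, so
\begin{equation}\label{eq:decay}
\lambda b^{-t}\le\theta\beta^{-t}\le\sqrt{a\theta}.
\end{equation}
Since $a\le\lambda$, we have
\[
D_t\ge\frac a\lambda b^{2t},\qquad\frac{D_k}{D_t}\le\frac\lambda ab^{-2t}+b^{2(k-t)}.
\]
In particular, $|\lambda-a|/D_t\le\lambda^2b^{-2t}/a\le\theta$. With $j=2t-s-k$, the
inequality $b/\beta\ge e^{(\lambda-\theta)/4}$ gives
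\begin{equation}\label{eq:gpp}
G_{++}(s,k)\le\lambda b^{-j}\le\phi_s\phi_k\,\lambda e^{-j(\lambda-\theta)/4}
\le\phi_s\phi_k\Big(\theta+\frac C{1+j}\Big).
\end{equation}
For $k>s$ we have $|G_{+-}(s,k)|\le\beta^{s-k}\le\phi_s/\phi_k$. For $k\le s$ we use
\eqref{eq:decay} and $\phi_k\le\phi_0\beta^k$ to get
\begin{align*}
G_{+-}(s,k)&\le\frac\lambda ab^{s-k-2t}+1\le\frac{\beta^{s-t}}{\phi_0\beta^k}+1
\le\frac{2\phi_s}{\phi_k},\\
|G_{--}(s,k)|&\le\frac{b^{2t-s-k}}\lambda\cdot\frac{D_k}{D_t}
\le\frac{b^{-s-k}}a+\frac1\lambda\le\frac2{\theta\phi_s\phi_k}.
\end{align*}
This proves \eqref{eq:three} and part (a).

\emph{Part (b).}
We have $e^{-L/10}\le2L/t\le\theta\le\delta$. Condition (T1) is vacuous, and (T2) holds
because $(1+\theta)^t\ge e^L$. For $\lambda=0$, the claims follow from
$G_{++}\le a\le\theta\phi_s^2$ and $|G_{+-}|\le1$. For $\lambda\ge4\theta$ we have
$b^t\ge e^{2L}$. Hence $G_{+-}(t,s)\le\lambda b^{-t}/a+1\le2$ and
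$|\lambda-a|/D_t\le\lambda^2b^{-2t}/a\le a$. Finally, $\beta^4\le1+3\theta$ gives
$b/\beta^2\ge e^{\lambda/16}$, so
\[
G_{++}(t,s)\le\lambda b^{s-t}\le\phi_s^2\,\lambda e^{-\lambda(t-s)/16}
\le C\theta\chi_s\phi_s^2.\qedhere
\]
\end{proof}

\subsection{Analyzing the two phases}

From now on, $G(x,y)$ denotes the matrix obtained by applying the scalar function to $M$.
We write $G_0(x,y)$ for its value at $\lambda=0$, multiplied by $I$.

\begin{proof}[Proof of Proposition~\ref{prop:dyn}(a)]
We have $d_0\le\delta+a(n+n^2)\le2\delta$. Let $t\ge1$, and assume the claim at all earlier
times. Then $d_s\le20L/(1+s)$ for $s<t$. For any threshold, $\log T\le L/10$ gives
\[
\sum_{s<t}\chi_s\le Ct,\qquad
\sum_{s<t}\frac{L\chi_s}{1+s}\le\sum_{s<t}\frac L{1+s}+\sum_{s<t}\frac{2t}{(1+s)(1+t-s)}
\le CL^2.
\]
By \eqref{eq:V},
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{s<t}\chi_s|V_s|\le C(\gamma T+\delta L^2)\le Cc_0.
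\end{equation}

\emph{Restoring the $V_s$.}
Define a kernel $\mathcal V$ by $\mathcal V((-,s+1),(+,s))=V_s$ and
$\mathcal V((+,s),(-,s+1))=V_s^\top$ for $s<t$, with all other entries zero. Replace $B$ in
\eqref{eq:bvp0} by $B_s$ in the first equation and by $B_s^\top$ in the second. This amounts
to adding the sources $V_sP_s$ and $V_s^\top Q_{s+1}$. The new system is therefore solved by
the kernel
\[
\bG=\sum_{j\ge0}G^{[j]},\qquad G^{[j]}=G(\mathcal VG)^j,
\]
provided the series converges. Since $m(-,s+1)m(+,s)\le\chi_s$, we have
$\sum_{x,y}m(x)|\mathcal V(x,y)|m(y)\le2\Sigma$.

Split each factor $G$ as $G_0+(G-G_0)$. By \eqref{eq:fun} and Lemma~\ref{lem:green},
\[
|G_0(x,y)|+\an{(G-G_0)(x,y)}\le Cm(x)m(y).
\]
Let $G_0^{[j]}=G_0(\mathcal VG_0)^j$. Every other product in the expansion contains a factor
$G-G_0$. So \eqref{eq:rules} gives
\begin{equation}\label{eq:neu}
\an{(G^{[j]}-G_0^{[j]})(x,y)}\le Cm(x)m(y)(C\Sigma)^j.
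\end{equation}
By the second bound of Lemma~\ref{lem:green}(a), each factor $m(o)$ on the right may be
replaced by $\sqrt\theta$, unless $j=0$ and $x=y=o$.

At $\lambda=0$ we have $G_{++}\le a$, $|G_{+-}|\le1$ and $|G_{--}|\le t$. So
$|G_0(x,y)|\le m_0(x)m_0(y)$ with $m_0(\pm,s)=a^{\pm1/3}$. By \eqref{eq:compare},
\begin{equation}\label{eq:neu0}
\an{G_0^{[j]}(x,y)}\le n\,m_0(x)m_0(y)(2\Sigma)^j.
\end{equation}
For small $c_0$ the series converges. Using $m(o')\le a^{-1/2}$, $n\le a^{-1/10}$ and
$\theta\ge a^{1/10}$, we obtain
\begin{equation}\label{eq:corners}
\an{\bG(o,o)-G(o,o)}\le C\theta\Sigma+\sqrt a,\qquad
\an{\bG(o,o')}\le C\sqrt{\theta/a},\qquad\an{\bG(o',o')}\le C/a.
\end{equation}
Also $\bG(o',o)=\bG(o,o')^\top$.

\emph{Restoring $W$.}
System \eqref{eq:bvp} corresponds to the sources $J_t^+=I$ and $J_0^-=aWQ_0$. So we need to
solve
\[
Q_0=\bG(o',o)+a\,\bG(o',o')WQ_0.
\]
By \eqref{eq:rules} and \eqref{eq:corners}, the right side is a contraction in $\an\cdot$
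with constant $C\rho\le1/2$. Hence there is a solution with $\an{Q_0}\le2\an{\bG(o,o')}$.
Then $\sX_t=P_t=\bG(o,o)+a\bG(o,o')WQ_0$, and
\begin{equation}\label{eq:Wterm}
\an{\sX_t-\bG(o,o)}\le2a\rho\,\an{\bG(o,o')}^2\le C\rho\theta.
\end{equation}
By \eqref{eq:fun} and Lemma~\ref{lem:green}, $\an{M-G(o,o)}\le\theta+a+na\le2\theta$. For
every threshold we conclude that
\[
d_t\le2\theta+C\theta\Sigma+\sqrt a+C\rho\theta\le5\theta.
\]

\emph{Choosing the threshold.}
Let $\theta$ be the largest number in $(0,\delta]$ with $a(1+\theta)^t\le\theta$. The number
$\min\{\delta,L/(2t)\}\ge e^{-L/10}$ satisfies this inequality, so $\theta$ exists and
$\theta\ge e^{-L/10}$. If $M$ has an eigenvalue above $\theta$, then $\theta<\delta$, and
equality holds by maximality. So $\theta$ is a threshold. Finally,
$e^{t\theta/2}\le(1+\theta)^t\le e^L$ gives $\theta\le\min\{\delta,2L/t\}$. This closes the
induction.
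\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dyn}(b)]
Let $\theta=\lm/4$ and $t_1=2L/\theta$, and consider $t_1\le t\le T$. The estimates above apply
to this threshold. By Lemma~\ref{lem:green}(b), a factor $G$ joining $o$ to a site at time $s$
now gains the factor $\phi_s$. Put $\Sigma'=\sum_{s<t}\phi_s\chi_s|V_s|\le\Sigma$. Repeating
\eqref{eq:neu} with this gain, and using \eqref{eq:neu0} and $\phi_{s+1}\le2\phi_s$, we find
\begin{gather*}
\an{G^{[1]}(o,o)}\le C\theta\Sigma'+\sqrt a,\qquad
\sum_{j\ge2}\an{G^{[j]}(o,o)}\le C\theta(\Sigma')^2+\sqrt a,\\
\an{\bG(o,o')}\le C\sqrt{\theta/a}\,\Sigma'+Cn,\qquad\an{M-G(o,o)}\le3na.
\end{gather*}
We have $G^{[1]}(o,o)=F_t+F_t^\top$ with $F_t=\sum_{s<t}G_{+-}(t,s+1)V_sG_{++}(s,t)$. By
Lemma~\ref{lem:green}(b) and the first inequality of \eqref{eq:gpp}, the outer factors have the
properties required of $A_{t,s}$ and $g_{t,s}(M)$. Define $Z_t=\sX_t-M-F_t-F_t^\top$. The first
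inequality of \eqref{eq:Wterm} gives
\begin{equation}\label{eq:late}
\an{Z_t}\le C\big(\theta(\Sigma')^2+\sqrt a\big),\qquad d_t\le C(\theta\Sigma'+\sqrt a).
\end{equation}

Let $\tau_j=(\theta+\frac1{1+j})\beta^{-j}$. Since $\phi_s\le\beta^{s-t}+\sqrt{a/\theta}$ and
$\beta\ge e^{\theta/4}$,
\begin{equation}\label{eq:conv}
\theta\Sigma'\le\sum_{s<t}\tau_{t-s}|V_s|+\sqrt a,\qquad
\sum_{1\le j\le T}\tau_j\beta^{j/2}\le L.
\end{equation}
Combine \eqref{eq:V}, \eqref{eq:late} and \eqref{eq:conv}. For an absolute constant $C'$,
\[
d_t\le C'(L\gamma+\sqrt a)+C'\delta\sum_{s<t}\tau_{t-s}d_s\qquad(t_1\le t\le T).
\]
We have $C'\delta L\le1/2$, and $d_t\le1$ for $t<t_1$. Induction therefore gives
\[
d_t\le2C'(L\gamma+\sqrt a)+\beta^{(t_1-t)/2}\qquad(0\le t\le T).
\]
For $t\ge6L/\theta=24L/\lm$ the last term is at most $\sqrt a$. This proves the bound on $d_t$.
By \eqref{eq:V}, it also proves the bound on $|V_s-E/2|$.

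Finally, let $t\ge8L/\theta=32L/\lm$. For $s<6L/\theta$ we have $\beta^{s-t}\le\sqrt a$, so these
times contribute at most $\sqrt a\,\theta\Sigma$ to the first sum in \eqref{eq:conv}. For the
other times, $|V_s|\le C(\gamma+\delta\sqrt a)$. Hence $\theta\Sigma'\le C(L\gamma+\sqrt a)$.
Since $a/\theta\le\sqrt a$, the first bound of \eqref{eq:late} gives
$\an{Z_t}\le C(L^2\gamma^2/\lm+\sqrt a)$.
\end{proof}

\end{document}
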